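# Groups with boundary in the n-sphere and virtual action dimension up to 2n

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The *action dimension* actdim $G$ is the least $d$ such that $G$ acts properly discontinuously on a contractible topological $d$-manifold [BKK]. Let vactdim $G$ be its minimum over finite index subgroups. If $G$ is virtually the fundamental group of an aspherical $d$-manifold, then vactdim $G\le d$.

A higher-dimensional Cannon conjecture would predict vactdim $G\le n+1$ whenever a boundary of $G$ embeds in $S^n$. This holds for cubulated hyperbolic groups whose boundary embeds in the plane [Ha].

Passing to finite index is necessary. Kapovich and Kleiner [KK1] found torsion-free hyperbolic groups that are only virtually 3-manifold groups. Schreve [Sc] showed that certain $k$-fold products of these have action dimension at least $3k+1$, while their virtual action dimension is $3k$.

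Banerjee and Schreve [BS] disproved the prediction, in its form for compact manifolds, by one dimension. For each $n\ge3$ they found torsion-free CAT(0) groups with boundary embedding in $S^n$ that are not virtually fundamental groups of compact aspherical $(n+1)$-manifolds. To my knowledge this is the best previous result. Their examples, the Leary–Minasyan groups, are neither hyperbolic nor cocompactly cubulated.

We show that the prediction fails by almost the largest possible amount, even for hyperbolic groups. Let $\alpha(n)$ be the number of ones in the binary expansion of $n$.

**Theorem A.** *Let $n\ge3$ and $n+2\le d\le 2n+1-\alpha(n)$. Each of the following classes contains a finite $n$-dimensional complex $Y$ with properties (a)–(c):*

*(i) nonpositively curved cube complexes;*

*(ii) locally CAT(−1) piecewise hyperbolic complexes.*

*Here $G=\pi_1Y$, and the properties are:*

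*(a) the visual boundary $\partial\widetilde Y$ embeds in $\mathbb R^n\subset S^n$;*

*(b) no finite index subgroup of $G$ acts properly on a contractible manifold of dimension less than $d$;*

*(c) $G$ is the fundamental group of a compact aspherical $d$-manifold with boundary.*

*In particular, vactdim $G=d$.*

The largest value of $d$ exceeds the bound of [BS] for every $n\geq4$:

| $n$ | 3 | 4 | 5 | 6 | 7 | 8 | 16 |
|---|---|---|---|---|---|---|---|
| dimension forced in [BS] | 5 | 6 | 7 | 8 | 9 | 10 | 18 |
| dimension forced here | 5 | 8 | 9 | 11 | 12 | 16 | 32 |

**Corollary B.** *For $n\geq 3$, let $f(n)$ be the supremum of vactdim $G$ over torsion-free CAT(0) groups with a visual boundary that embeds in $\mathbb R^n$. Then*
$$2n+1-\alpha(n)\le f(n)\le 2n .$$
*Thus $f(n)=2n-O(\log n)$, and $f(n)=2n$ when $n$ is a power of two.*

The groups in Theorem A are not residually finite. Our last result shows that the prediction also fails for residually finite groups, and that the theorem of [Ha] has no analogue in any higher dimension.

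**Theorem C.** *For every $n\ge3$ there is a torsion-free, virtually compact special, hyperbolic CAT(0) group $G$ such that $\partial G$ embeds in $\mathbb R^n$ and vactdim $G\ge n+2$.*

Theorem A(ii) uses the non-residually finite triangle complex from the 2026 preprint [O], stated precisely in Lemma 3.3. Theorem A(i), Corollary B and Theorem C use only published results.

**Conventions.** For $\kappa\in\{0,-1\}$, a *$\kappa$-polyhedron* is a locally finite complex of geodesic simplices of curvature $\kappa$, glued isometrically. Hyperbolic simplices receive barycentric coordinates from the hyperboloid model, so linear subdivisions are geodesic. We use the link condition and the gluing theorems of [BH, II.5, II.11] freely. Coefficients are $\mathbb F_2$ unless stated otherwise.

## 2. A Stiefel–Whitney obstruction

We adapt the classical non-embedding argument of Thom and Wu to group actions.

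Call a manifold or locally finite simplicial complex $E$ a *homology $\mathbb R^d$* if $H_*(E)\cong H_*(\mathbb R^d)$ and $H_c^*(E)\cong H_c^*(\mathbb R^d)$. Examples are interiors of contractible $d$-manifolds and the simplicial coarse PD($d$) spaces of [KK2].

Let a torsion-free group $G$ act properly discontinuously, hence freely, on such an $E$. For a finite connected complex $K$ with a homomorphism $\pi_1K\to G$, form the bundle $E_K=(\widetilde K\times E)/\pi_1K$ over $K$. By the Leray spectral sequence, $H_c^*(E_K)$ is free over $H^*(K)$ on one class $U$ of degree $d$. Define $w(E)\in H^*(K)$ by $Sq\,U=w(E)U$. This class is natural in $K$ and has constant term 1.

**Lemma 2.1.** *Let $M$ be a closed aspherical PL $n$-manifold with $\Gamma=\pi_1M\le G$. Put $q=d-n$ and $\omega(M)=w(E)\,w(M)^{-1}\in H^*(M)$.*

1. *$\omega_i(M)=0$ for $i>q$.*
2. *Let $M'$ be another such manifold, with group $\Gamma'\le G$, and put $\pi=\Gamma\cap\Gamma'$. If $H_c^q(\widetilde M'/\pi)\to H^q(\pi)$ is zero, then $\omega_q(M)$ restricts to zero on $\pi$.*

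*Proof.* The classifying map $g:E/\Gamma\to M$ is a cohomology isomorphism because $E$ is acyclic. The projection $E_M\to E/\Gamma$ is the pullback under $g$ of $(\widetilde M\times\widetilde M)/\Gamma\to M$.

The Thom class $\Delta$ of the diagonal section of the latter bundle generates $H_c^*$ of each fibre and satisfies $Sq\,\Delta=w(M)\Delta$. Multiplication by its pullback is therefore an isomorphism
$$H_c^*(E/\Gamma)\to H_c^{*+n}(E_M).$$
The two resulting maps $E_M\to M$ classify the same covering, so they are homotopic. It follows that $U=u\Delta$, where $u\in H_c^q(E/\Gamma)$ freely generates $H_c^*(E/\Gamma)$ over $H^*(M)$. The Cartan formula gives
$$Sq\,u=\omega(M)u .$$
This proves (1). Since $Sq^qu=u^2$, it also shows that $\omega_q(M)$ is the image of $u$ in $H^q(E/\Gamma)$.

For (2), acyclicity gives an augmentation-preserving $\Gamma'$-equivariant chain map from the simplicial chains of $\widetilde M'$ to the singular chains of $E$. It descends to a chain map from $\widetilde M'/\pi$ to $E/\Gamma$, which induces restriction from $\Gamma$ to $\pi$ in cohomology.

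For compact $L\subset E$, the elements $\gamma\in\Gamma'$ with $\gamma L\cap\Gamma L\ne\emptyset$ lie in finitely many right cosets of $\Gamma$, hence of $\pi$. So a compactly supported cocycle representing $u$ pulls back to a finitely supported one. Thus $\omega_q(M)|_\pi$ comes from $H^q_c(\widetilde M'/\pi)$ and vanishes. ∎

**Proposition 2.2.** *Let $N$ be a closed aspherical PL $k$-manifold, $1\le k<n$, and let $J$ be a finite set. For $j\in J\sqcup\{*\}$, let $M_j$ be a closed aspherical PL $n$-manifold containing $N$ $\pi_1$-injectively, with normal vector bundle $\nu_j$. Suppose that $\nu_*$ is trivial and that*
$$\sum_{j\in J}w(\nu_j)^{-1}=\mu ,$$
*where $\mu$ is the nonzero class in $H^k(N)$. Let $Y_0$ be the union of all the $M_j$ along $N$. If a torsion-free group containing $\pi_1Y_0$ acts properly on a homology $\mathbb R^d$, then $d\ge n+k+1$.*

*Proof.* Since $\mu$ has top degree,
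$$\sum_{j\in J}\omega(M_j)|_N=w(E)\,w(N)^{-1}\mu=\mu .$$
So $\omega_k(M_j)|_N\ne0$ for some $j\in J$. Lemma 2.1(1) gives $d-n\ge k$.

In the amalgam $\pi_1Y_0$, the groups $\pi_1M_j$ and $\pi_1M_*$ intersect in $\pi=\pi_1N$. The manifold $\widetilde M_*/\pi$ deformation retracts to $N$, so every class in $H_c^k(\widetilde M_*/\pi)$ is Poincaré dual to a cycle in $N$. Its value on $[N]$ is an intersection number, which is zero because $N$ can be pushed off itself. Lemma 2.1(2) now excludes $d-n=k$. ∎

## 3. Construction of Y

Fix $n$ and $d$ as in Theorem A, and put
$$c=2n+1-d,\qquad k=n-c .$$
Then $d=n+k+1$ and $\alpha(n)\le c\le n-1$. By repeatedly halving terms in the binary expansion, write $n=2^{s_1}+\dots+2^{s_c}$ with $s_i\ge0$. Thus $k=\sum_i(2^{s_i}-1)$.

### 3.1 Flat manifolds

A *folding* of a cube complex is a combinatorial map to a cube that is injective on each cell. Let $F$ be a closed flat cubical manifold with a folding, and let $x\in H^1(F)$ classify the double cover $\widehat F$. Define
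$$F[x]=(\widehat F\times\mathbb R/4\mathbb Z)/(\mathbb Z/2),$$
where $\mathbb Z/2$ acts by the deck transformation and by $\theta\mapsto-\theta$.

This circle bundle over $F$ is again a flat cubical manifold. It folds using the extra coordinate $\operatorname{dist}(\theta,2\mathbb Z)$. The section $\theta=0$ is a totally geodesic copy of $F$ whose normal line bundle has class $x$.

Start with a point $F_0$ and $y_0=0$. Put $F_{r+1}=F_r[y_r]$, and let $y_{r+1}\in H^1(F_{r+1})$ be dual to the section $F_r$. Then $y_{r+1}|_{F_r}=y_r$, so inductively $\langle y_r^r,[F_r]\rangle=1$.

Let
$$P_s=F_1\times F_2\times F_4\times\dots\times F_{2^{s-1}},$$
which has dimension $2^s-1$. Let $z_a\in H^1(P_s)$ be the pullback of $y_{2^a}$, and let $V_s$ be the span of $z_0,\dots,z_{s-1}$. For $s=0$, $P_0$ is a point and $V_0=0$.

**Lemma 3.1.** *The sum $\sum_{x\in V_s}(1+x)^{-1}$ is the nonzero top class of $P_s$.*

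*Proof.* Let $m\le2^s-1$ have binary expansion $\sum_{b\in B}2^b$. For $x=\sum_a\epsilon_az_a$ we have
$$x^m=\prod_{b\in B}\sum_a\epsilon_az_a^{2^b}.$$
Expand the product and sum over $\epsilon\in\mathbb F_2^s$. Only terms involving every $\epsilon_a$ survive. This requires $|B|=s$, that is, $m=2^s-1$. Since $z_a^{2^b}=0$ for $b>a$, the only nonzero surviving term is the top class $\prod_az_a^{2^a}$. ∎

Put $N_0=\prod_{i=1}^cP_{s_i}$ and $J=\prod_{i=1}^cV_{s_i}$. For $j=(x_1,\dots,x_c)\in J$, let $\lambda_j$ be the sum of the line bundles over $N_0$ with classes $x_1,\dots,x_c$. Let $*$ denote an additional copy of $(0,\dots,0)$. Then $\dim N_0=k$, and Lemma 3.1 gives
$$\sum_{j\in J}w(\lambda_j)^{-1}=\text{the nonzero top class of }N_0. \tag{1}$$

**Lemma 3.2.** *For $\kappa\in\{0,-1\}$ there are closed connected PL manifolds $N^k\subset M_j^n$, for $j\in J\sqcup\{*\}$, and maps $r_j:M_j\to N_0$, such that:*

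1. *$M_j$ is a locally CAT($\kappa$) $\kappa$-polyhedron in which $N$ is locally convex, and the metric on $N$ is independent of $j$;*
2. *the $r_j$ restrict to one map $r:N\to N_0$, of odd degree;*
3. *$N$ has normal bundle $r^*\lambda_j$ in $M_j$;*
4. *$w_1(M_j)=r_j^*w_1(TN_0\oplus\lambda_j)$.*

*Proof.* For $\kappa=0$, take $N=N_0$ and $M_j=N_0[x_1]\cdots[x_c]$, with the bundle projections as the $r_j$.

For $\kappa=-1$, use strict hyperbolization [CD, §§6–7]. It provides a compact orientable hyperbolic $n$-manifold with totally geodesic, mutually orthogonal faces, and a face-preserving map from it to $[0,1]^n$ of degree one on each face. For a cube complex $C$ folding to $[0,1]^n$, let $hC\to C$ be the fibre product. This operation preserves links. Hence it takes nonpositively curved complexes to locally CAT(−1) complexes and preserves local convexity, PL manifolds and local flatness.

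Apply it to the flat examples. Choose a component $N$ of $hN_0$ of odd degree over $N_0$, and take the hyperbolized $n$-manifolds containing it. This gives (1) and (2).

Each term of the flag $N_0\subset N_0[x_1]\subset\cdots$ is a hypersurface in the next. Its two local sides are glued in the same pattern before and after hyperbolization. So the normal line bundles pull back, which gives (3).

Finally, both before and after hyperbolization, adjacent top-dimensional pieces are mirror images of one orientable piece. So $w_1$ counts, modulo 2, the codimension-one faces crossed by a loop. It therefore pulls back too, which gives (4). ∎

### 3.2 Killing finite quotients

**Lemma 3.3.** *For $\kappa\in\{0,-1\}$ and $\ell>0$, there is a finite connected 2-dimensional locally CAT($\kappa$) $\kappa$-polyhedron $B_\ell$ with a simple closed geodesic $\beta$ of length $\ell$ that dies in every finite quotient of $\pi_1B_\ell$.*

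*Proof.* Burger and Mozes [BM] constructed a finite square complex, covered by a product of two regular trees, whose fundamental group is infinite and simple. For $\kappa=0$, let $\beta$ be an embedded cycle of horizontal edges in it, and rescale.

For $\kappa=-1$ we use the following result of [O, §2]; see also [ST]. There is a finite connected complex of congruent Euclidean triangles with angles $3\pi/5,\pi/5,\pi/5$ such that every cycle in every vertex link has length at least $12\pi/5$, and whose fundamental group is not residually finite.

Replace the triangles by hyperbolic ones with angles $\pi/2,\pi/6,\pi/6$. Link lengths are multiplied by $5/6$, so the result is locally CAT(−1). Let $\gamma$ be a closed geodesic representing a nontrivial element that dies in all finite quotients. Take a hyperbolic pair of pants with cuff lengths $|\gamma|,|\gamma|,\ell$, and attach its first two cuffs along $\gamma$. The third cuff $\beta$ is a product of conjugates of $\gamma^{\pm1}$, as required. ∎

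Let $Y_0$ be the union along $N$ of the manifolds in Lemma 3.2. In each $M_j$, choose finitely many closed geodesics representing the conjugacy classes of a generating set. Along each one, attach a copy of $B_\ell$ by a local isometry defined on $\beta$, where $\ell$ is the length of the geodesic. Call the result $Y$.

By the gluing theorem, $Y$ is locally CAT($\kappa$), and $\pi_1Y_0$ injects into $G=\pi_1Y$. When $\kappa=0$, choose the geodesics to be the fibre circles at the successive stages of the construction. These are edge cycles of length 4, so $Y$ is a cube complex after subdivision and rescaling.

**Proof of Theorem A(b).** Every chosen generator dies in every finite quotient of $G$. Hence every finite index subgroup contains $\pi_1Y_0$. By equation (1) and Lemma 3.2, Proposition 2.2 applies and gives the lower bound $n+k+1=d$. ∎

The same proof excludes proper actions on simplicial coarse PD($m$) spaces with $m<d$.

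## 4. Embedding the boundary

We use a theorem of Davis and Januszkiewicz [DJ, Theorem 3b.2]; see also [Sw, Appendix]. *If a proper CAT(0) piecewise Euclidean or piecewise hyperbolic polyhedron is a PL $(n+1)$-manifold without boundary, then its visual boundary is $S^n$.*

The next construction is a noncompact variant of Hu's relative hyperbolization [Hu].

**Proposition 4.1.** *Let $X$ be a proper CAT($\kappa$) $\kappa$-polyhedron of dimension at most $n$. If $X$ is PL homeomorphic to a closed subpolyhedron of a PL $(n+1)$-manifold $Q$, then $\partial X$ embeds in $\mathbb R^n$.*

*Proof.* After adding an open collar and subdividing, assume that $Q$ has no boundary and that $X$ is a full subcomplex. Let $\mathcal P$ be the set of simplices that meet $X$ but are not contained in it. Star each $\sigma\in\mathcal P$ at an interior point $\hat\sigma$, in order of decreasing dimension. The resulting simplices that meet $X$ have the form
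$$\tau*\hat\sigma_1*\dots*\hat\sigma_r,\qquad \tau\subset X,\quad \tau<\sigma_1<\dots<\sigma_r,\quad\sigma_i\in\mathcal P,\quad r\geq 0 .$$

*The metric.* Let $a=\dim\tau$. View the model space of curvature $\kappa$ and dimension $a+r$ as the hyperplane $x_0=1$, or the upper hyperboloid, in $\mathbb R^{1+a+r}$. Realize $\tau$ in the first $1+a$ coordinates, and send the $\hat\sigma_i$ to the last $r$ standard basis vectors.

Radial projection identifies an open neighbourhood of $\tau$ in the simplex with a convex polyhedron. This polyhedron is the union of the normal rays from $\tau$ with directions in the positive orthant. For $\kappa=0$ it is $\tau\times[0,\infty)^r$.

These identifications agree on faces. They metrize an open neighbourhood $\widehat X$ of $X$ in $Q$, and any linear triangulation of $\widehat X$ makes it a $\kappa$-polyhedron.

Projection along the normal rays is a 1-Lipschitz retraction $\widehat X\to X$ and a homotopy equivalence. Distance along these rays is also 1-Lipschitz. So $\widehat X$ is contractible and contains $X$ isometrically. A bounded set lies in bounded parts of finitely many of the polyhedra, so $\widehat X$ is proper.

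*Curvature.* Each polyhedron has a vertex in $X$. By the link condition, it therefore suffices to show that the tangent cone at each vertex $v\in X$ is CAT(0). For either value of $\kappa$, this cone is the union of the cones $T_v\tau\times[0,\infty)^r$ with $v\in\tau$.

List the members of $\mathcal P$ containing $v$ as $\rho_1,\dots,\rho_m$, in order of nondecreasing dimension. Let $T_i$ be the union of the cones whose $\sigma$'s are among $\rho_1,\dots,\rho_i$. For $\rho$ in the list, let $T_i(\rho)\subset T_i$ be the union of those cones for which $\tau$ and all the $\sigma$'s are faces of $\rho$. We show by induction that $T_i$ is CAT(0) and that each $T_i(\rho)$ is convex in it.

For $i=0$, $T_0=T_vX$ is CAT(0). By fullness, $T_0(\rho)$ is the tangent cone of the single simplex $\rho\cap X$. It is convex because its straight segments are local geodesics.

For $i>0$, put $D=T_{i-1}(\rho_i)$. Then
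$$T_i=T_{i-1}\cup_D\bigl(D\times[0,\infty)\bigr),$$
which is CAT(0) and contains $T_{i-1}$ convexly. If $\rho_i$ is not a face of $\rho$, then $T_i(\rho)=T_{i-1}(\rho)$ is convex. Otherwise $D\subset T_{i-1}(\rho)$, and $T_i$ is obtained by gluing $T_i(\rho)$ to $T_{i-1}$ along $T_{i-1}(\rho)$, which is convex in both. Again $T_i(\rho)$ is convex. This completes the induction.

Thus $\widehat X$ is a proper CAT($\kappa$) PL $(n+1)$-manifold, and $\partial X\subset\partial\widehat X\cong S^n$. The endpoint of a normal ray is not in $\partial X$, so $\partial X$ embeds in $\mathbb R^n$. ∎

**Lemma 4.2.** *Let $A\cup Z$ be a countable locally finite complex. Suppose that $A$ is an orientable PL $n$-manifold without boundary, $n\ge3$, that $\dim Z\le2$, and that $\Lambda=A\cap Z$ is a graph. Then $A\cup Z$ is a closed subpolyhedron of a PL $(n+1)$-manifold $C$ with $A\subset\partial C$.*

*Proof.* A regular neighbourhood $H$ of $\Lambda$ in $A$ is an orientable, locally finite union of 0- and 1-handles. As $n\ge3$, it has a closed PL embedding in $\mathbb R^n$. After subdivision and a small ambient perturbation, $\Lambda$ is linearly embedded with vertices in general position.

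Triangulate $Z$ with $\Lambda$ full. Send the remaining vertices $v_1,v_2,\dots$ to generic points within distance $1/2$ of $(0,1),(0,2),\dots$ in $\mathbb R^n\times[0,\infty)$. The linear extension $g:Z\to\mathbb R^n\times[0,\infty)$ is proper, and $g^{-1}(\mathbb R^n\times0)=\Lambda$.

Two simplices of $Z$ contain at most four vertices of $\Lambda$ in total. So any five or fewer of their vertices have affinely independent images. Hence $g$ is injective on the union of two simplices that meet, and the images of two disjoint simplices meet in at most one point. The multiple points of $g$ therefore form a closed discrete set in the open half-space.

Choose small disjoint PL balls around these points. In such a ball $D$, the image of $g$ is the cone on disjoint graphs $L_1,\dots,L_r\subset\partial D$, one for each preimage of the centre. Delete the interior of $D$ and attach $r$ copies of $D$ along disjoint regular neighbourhoods of the $L_i$ in $\partial D$. Place the cone on $L_i$ in the $i$th copy. The result is a PL manifold in which $Z$ is embedded as a closed subpolyhedron.

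Finally, attach $\overline{A\setminus H}\times[0,1]$ by identifying $\partial H\times[0,1]$ with an outer collar of $H$ in $\mathbb R^n\times 0$. Then $A=H\cup(\overline{A\setminus H}\times0)$ lies in the boundary. ∎

**Proposition 4.3.** *Let $Y$ be a finite connected locally CAT($\kappa$) $\kappa$-polyhedron. Suppose that $Y$ is obtained from a closed, possibly disconnected, PL $n$-manifold $M$, $n\ge3$, by two operations, either of which may be omitted:*

- *attaching a 2-complex along a graph;*
- *identifying, by PL homeomorphisms, some disjoint closed connected locally flat submanifolds of positive codimension.*

*If these submanifolds and the components of $M$ are aspherical and $\pi_1$-injective in $Y$, then $\partial\widetilde Y$ embeds in $\mathbb R^n$.*

*Proof.* Pull back the universal covering of $Y$ to the complex obtained after the first operation. This gives a complex $A\cup Z$ in which the components of $A$ are contractible. Embed it in $C$ by Lemma 4.2.

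The space $\widetilde Y$ is obtained from $A\cup Z$ by identifying finite families of copies $\widetilde N_j\subset A$ of contractible manifolds $\widetilde N$. Normal block bundles over contractible bases are trivial [RS]. So the copies have disjoint regular neighbourhoods $\widetilde N_j\times D^b$ in $A$, where $b$ is the codimension.

For each family choose disjoint PL $b$-discs $D_j\subset S^b$, and let $P$ be the closure of their complement. The cone on $P$ contains the $b$-discs $\operatorname{Cone}(\partial D_j)$, which meet only at the cone point. Attach $\widetilde N\times\operatorname{Cone}(P)$ to $C$ by identifying $\widetilde N\times\operatorname{Cone}(\partial D_j)$ with $\widetilde N_j\times D^b$.

On $A\cup Z$ this performs exactly the required identifications. Along $\widetilde N$, collars of $\partial C$ supply the missing cones on the $D_j$, so the result is locally $\widetilde N\times\operatorname{Cone}(S^b)$. Elsewhere we have glued manifolds along codimension-zero parts of their boundaries. Thus $\widetilde Y$ is a closed subpolyhedron of a PL $(n+1)$-manifold, and Proposition 4.1 applies. ∎

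The complex $Y$ of §3 satisfies these hypotheses, which proves **Theorem A(a)**.

## 5. Upper bounds

**Proof of Theorem A(c).** Since $\dim N_0=k$, there is a rank $k$ bundle $\xi_j$ stably inverse to $TN_0\oplus\lambda_j$. The bundles $\lambda_j\oplus\xi_j$ are stably isomorphic and have rank $n>k$, so they are isomorphic.

Let $W_j$ be the disc bundle of $r_j^*\xi_j$ over $M_j$. By Lemma 3.2 it is an orientable manifold of dimension $n+k=d-1$, in which $N$ has a closed tubular neighbourhood $T$ independent of $j$. Order the indices and glue the manifolds $W_j\times[0,1]$ in a chain, identifying $T\times1$ in each with $T\times0$ in the next. This gives a compact orientable $d$-manifold $W\simeq Y_0$.

By general position, the chosen closed geodesics are homotopic to disjoint embedded circles in the sets $(\operatorname{int}W_j\setminus T)\times0\subset\partial W$. Since $d\ge5$, each $B_\ell$ embeds in $\mathbb R^d$, and $\beta$ is homotopic within a regular neighbourhood of $B_\ell$ to an embedded circle in the boundary of that neighbourhood.

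By orientability, all these circles have neighbourhoods $S^1\times D^{d-2}$ in the respective boundaries. Gluing along them gives a compact $d$-manifold homotopy equivalent to $Y$. ∎

**Proof of Corollary B.** The lower bound is Theorem A(i).

For the upper bound, let a torsion-free group $G$ act geometrically on a CAT(0) space $X$. Then $G$ has a finite classifying space, and $H^{i+1}(G;\mathbb ZG)\cong\check H^i(\partial X;\mathbb Z)$ for $i\ge1$ [Be, GO]. If $\partial X\subset\mathbb R^n$, these groups vanish for $i\ge n$. So $G$ has cohomological dimension at most $n$. As $n\ge3$, its geometric dimension is also at most $n$. By Stallings' theorem, its action dimension is at most twice this (see [BKK, §1]). ∎

If $\partial X$ is all of $S^n$, the same argument gives $2n+2$. So allowing that case does not change the asymptotics.

## 6. Proof of Theorem C

By taking products with Euclidean spaces, it suffices to exclude actions in dimension exactly $n+1$.

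### 6.1 The case n = 3

We construct a 3-manifold subgroup that remains non-orientable in every finite index subgroup of $G$.

*The manifold.* Let $S$ be a flag triangulation of $S^2$ with no induced 4-cycle and with 3000 marked vertices at pairwise distance at least $2\pi$ in the all-right spherical metric. A fine regular subdivision of the icosahedron will do.

Let $P\subset[-1,1]^{S^{(0)}}$ be the union of the faces whose free coordinates span a simplex of $S$. All its vertex links are $S$. It is a closed orientable nonpositively curved 3-manifold, and $\pi_1P$ is hyperbolic by Gromov's no-square criterion. The coordinate reflections reverse its orientation.

Split the marked vertices into triples indexed by $i\in\mathbb Z/1000$, and let $g_i$ be the product of the three corresponding reflections. The group generated by the $g_i$ acts freely, because no two marked vertices are adjacent. Let $M$ be the quotient and $\Gamma=\pi_1M$.

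A three-edge path from $v=(1,\dots,1)$ to $g_iv$ projects to an orientation-reversing loop $a_i$ of length 6. These loops form an embedded rose $R$. At each vertex of $M$ on $R$, the directions of $R$ are at least $2\pi$ apart. So $R$ is locally convex, and $F=\pi_1R$ injects into $\Gamma$.

*The group.* Define $\phi:F\to F$ by the eight-letter words
$$\phi(a_i)=a_{i+2}\,a_{i+4}\,a_{i+8}\cdots a_{i+256}.$$
Their first letters are distinct, as are their last letters. So $\phi$ is induced by an immersion and is injective. Let $Y$ be the union along $R$ of $M$ and the mapping torus $Z$ of $\phi$. Then
$$G=\pi_1Y=\langle\Gamma,t\mid txt^{-1}=\phi(x),\ x\in F\rangle .$$

*The metric.* We metrize $Z$ in the spirit of [W]. Give $t$ length 3. If $\phi(a_i)=b_1\cdots b_8$, make the corresponding 2-cell a $24\times6$ rectangle. One long side reads $b_1^{-1}ta_it^{-1}b_8^{-1}$, and the other three sides read $b_2$, then $b_3b_4b_5b_6$, then $b_7$.

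In the link of $v$ in $Z$, the subwords $a_ja_{j+2^r}$, $1\le r\le7$, give a simple bipartite graph with edges of length at least $\pi/2$. It has no 4-cycle, because a sum of two numbers from $\{2,4,\dots,128\}$ determines the summands, also modulo 1000. The remaining link edges meet an end of $t$ and have length $\pi$, and no two of them have the same endpoints. So every cycle in this link has length greater than $2\pi$.

The marked vertices are at least $2\pi$ apart in $S$. Hence every closed geodesic in $\operatorname{Lk}(v,Y)$ that uses an edge from $Z$ has length greater than $2\pi$. Elsewhere we have only glued half-planes along geodesics. After subdivision, $Y$ is therefore a nonpositively curved cube complex.

A flat plane in $\widetilde Y$ that meets an open rectangle contains the whole rectangle. This would give a link geodesic of length $2\pi$ of the kind just excluded. Any other flat lies in a copy of $\widetilde M$, which is hyperbolic. So $G$ is hyperbolic by the flat plane theorem [BH, III.H.1.5], and it is virtually compact special by [A]. Proposition 4.3 embeds its boundary in $\mathbb R^3$.

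*The obstruction.* Suppose that a finite index subgroup $G'$, which we may take to be normal, acts properly on a contractible 4-manifold. The groups $\Gamma\cap G'$ and $t^{-1}\Gamma t\cap G'$ intersect in the free group $F'=F\cap G'$. The corresponding covers of both 3-manifolds have $H_c^1\cong H_2(F')=0$. Applying Lemma 2.1(2) in both orders gives
$$w_1(M)(x)=w_1(E)(x)=w_1(M)(\phi(x))\qquad(x\in F').$$

The words $\phi(a_i)$ have even length, so $w_1(M)$ vanishes on $\phi(F)$, and hence on $F'$. But $\phi(F)\le F$ are conjugate in $G$, so they have the same image in the finite group $G/G'$. Thus $F=\phi(F)F'$, and $w_1(M)$ vanishes on $F$. This contradicts $w_1(M)(a_i)=1$. ∎

### 6.2 The case n ≥ 4

Here the obstruction is a rational Euler class, and all coefficients are $\mathbb Q$.

*The group.* Let $K$ be a triangulation of the union of
$$K_1=S^2\times S^2\times S^{n-4}\quad\text{and}\quad K_2=\mathbb{CP}^2\times S^{n-4}$$
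along $K_0=S^2\times S^{n-4}$. Here $S^2$ is embedded as a factor in $K_1$ and as a projective line in $K_2$. Omit the factor $S^{n-4}$ when $n=4$.

Strict hyperbolization [CD, Theorem 7.6] gives a locally CAT(−1) polyhedron $\mathcal H(K)$ with a map $h$ to $K$. It preserves links and orientability. The preimage of each subcomplex is locally convex and maps onto the homology of that subcomplex. Preservation of links implies that $h^{-1}(K_0)$ is locally flat in the manifold $h^{-1}(K_i)$, with normal bundle pulled back from that of $K_0$.

Choose a component $N$ of $h^{-1}(K_0)$ of nonzero degree. Let $M_i$ and $Y$ be the components of $h^{-1}(K_i)$ and $\mathcal H(K)$ containing it. The normal Euler classes $e_i\in H^2(N)$ of $N\subset M_i$ satisfy
$$e_1=0,\qquad e_2\ne0 ,$$
and this persists in finite covers. The hyperbolic group $G=\pi_1Y$ is virtually compact special by [LR, Theorem 1.2]. Its boundary embeds in $\mathbb R^n$ by Proposition 4.3.

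*Cohomology at infinity.* Suppose that a finite index subgroup acts properly on a contractible $(n+1)$-manifold $E$. We may assume that $E$ has no boundary and that the action preserves orientation. Replace $M_i$ and $N$ by the corresponding finite covers. Put
$$\Gamma_i=\pi_1M_i,\qquad \pi=\pi_1N=\Gamma_1\cap\Gamma_2,\qquad W=E/\pi .$$

By Poincaré duality, $H_c^*(W)$ is free over $H^*(N)$ on a class $U$ of degree 3. Since its degree is odd, $U^2=0$, so $U$ maps to zero in $H^3(W)$. Write $H^*_\infty=\varinjlim H^*(W\setminus L)$, the limit over compact sets $L$. We obtain an exact sequence
$$0\to H^*(N)\to H^*_\infty\xrightarrow{\ \delta\ }H_c^{*+1}(W)\to0 . \tag{2}$$
In particular, $W$ has one end.

The same reasoning shows that $E/\Gamma_i$ has two ends, and that $H^1_c(E/\Gamma_i)$ is generated by the coboundary $u_i$ of the indicator function of one end. Also, $\widetilde M_i/\pi$ has one end, since its $H_c^1$ is $H_{n-1}(N)=0$.

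*Sides.* Choose a compact set $L_i\subset E/\Gamma_i$ that separates the two ends, carries the fundamental group, and is a connected finite union of closed balls. Split its complement into two open sets, one for each end. Let $A_i$ and $O_i^\pm$ be the preimages in $W$ of $L_i$ and of these two sets.

The set $A_i$ has one end, as $\widetilde M_i/\pi$ does. The intersection $A_1\cap A_2$ is compact, by the coset argument in Lemma 2.1. We can therefore choose the signs so that $A_1\cap O_2^-$ and $A_2\cap O_1^+$ are relatively compact. Then $O_1^+\cap O_2^-$ has compact frontier and noncompact complement. Since $W$ has one end, $O_1^+\cap O_2^-$ is relatively compact.

*Splitting the Euler classes.* A $\Gamma_i$-equivariant map $E\to\widetilde M_i$ induces a map $p_i:W\to\widetilde M_i/\pi$ that is proper on $A_i$. Let $\tau_i$ be the pullback of the Thom class of $N$. It is supported on $p_i^{-1}(N)$, which meets $A_i$ in a compact set. So its image $e_i$ in $H^2_\infty$ splits as
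$$e_i=\theta_i^++\theta_i^-,$$
with $\theta_i^\pm$ supported in $O_i^\pm$. Disjointness of supports near infinity gives
$$\theta_1^+\theta_1^-=\theta_2^+\theta_2^-=\theta_1^+\theta_2^-=0 . \tag{3}$$

Up to sign, $\delta\theta_i^\pm$ is the product of $\tau_i$ with the pullback of $u_i$. The class $u_i$ is dual to $\pm[M_i]$, and the Thom class is dual to $[N]$ in $\widetilde M_i/\pi$. So this product is dual to $\pm[N]$ in $W$ and is nonzero.

Put $\theta=\theta_1^+$. By (2), $H^*_\infty$ is free over $H^*(N)$ on $1$ and $\theta$. Since $e_1=0$, we have $\theta_1^-=-\theta$, so (3) gives $\theta^2=0$.

Write $\theta_2^-=a\theta+b$ with $0\ne a\in\mathbb Q$ and $b\in H^2(N)$. The relation $\theta\theta_2^-=0$ gives $b=0$. Finally,
$$0=\theta_2^+\theta_2^-=(e_2-a\theta)\,a\theta=a\,e_2\,\theta .$$
Hence $e_2=0$, a contradiction. ∎

These results leave open the exact value of $f(n)$ when $n$ is not a power of two, and the planar CAT(0) conjecture stated in [BS].
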